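\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Line}{\textsc{Line}}
\newcommand{\eps}{\varepsilon}

\title{Hardness of Fisher's Market Model\\ with Both Earning Limits and Utility Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur, Jain, Mai, Vazirani and Yazdanbod gave convex programs for linear Fisher markets in which either the sellers limit their earnings or the buyers limit their utilities. They asked for a program that handles both kinds of limits. We prove the following about this common generalization.
\begin{itemize}
\item Deciding whether an equilibrium exists is NP-complete. So, unless $\mathrm{P}=\mathrm{NP}$, no efficiently solvable program finds an equilibrium whenever there is one.
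\item Under the money clearing condition an equilibrium always exists, but finding one is still hard. Unique End of Potential Line with $n$-bit potentials reduces to this problem with overhead $2^{O(\sqrt n)}$. Hence the assumptions recently used to prove quasi-polynomial lower bounds for Tarski fixed points give the same lower bounds for these markets.
\item Both results hold when each buyer likes at most two goods. They rest on a simulation, by a market, of any sum of efficiently computable smooth univariate functions and bilinear terms with negative coefficients.
\end{itemize}
\end{abstract}

\section{Introduction}

Equilibria of linear Fisher markets are the optima of convex programs due to Eisenberg and Gale \cite{EG} and to Shmyrev \cite{Shm}. Devanur, Jain, Mai, Vazirani and Yazdanbod \cite{DJMVY} (see also \cite{Cole}) extended these programs to a model $\CM_1$, in which sellers have earning limits, and a model $\CM_2$, in which buyers have utility limits. In each model, existence can be decided and an exact equilibrium can be computed in polynomial time; combinatorial algorithms appear in \cite{BGHM}. The first open question of \cite{DJMVY} asks for a convex program for the model with both kinds of limits, which we call $\CM_{12}$.

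The best results we know for $\CM_{12}$ are due to Garg, Hoefer and Mehlhorn \cite{GHM}. They showed that the set of equilibria can be non-convex, and that a condition called money clearing is sufficient, but not necessary, for existence. For money clearing markets they gave an FPTAS, an exact polynomial time algorithm for a constant number of buyers or goods, and membership in $\mathrm{PPAD}\cap\mathrm{PLS}$. Non-convexity excludes a convex program whose optima are all the equilibria. It does not exclude a program that selects one equilibrium, or a polynomial time algorithm of another kind. We address these possibilities.

\begin{theorem}\label{thm:np}
Deciding whether an instance of $\CM_{12}$ has an equilibrium is NP-complete, even if every buyer likes at most two goods.
\end{theorem}

An equilibrium can be checked efficiently. So any program that can be written down and solved in polynomial time, and that yields an equilibrium whenever one exists, would give $\mathrm P=\mathrm{NP}$. This holds whatever auxiliary variables it uses.

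Theorem \ref{thm:np} says nothing about money clearing markets, where the search problem is total. For these we reduce from the problem \Line{} of finding the end of a verifiable line of length $T$, and from Unique End of Potential Line (UEOPL). Both are defined in Section \ref{sec:models}.

\begin{theorem}\label{thm:line}
Given an instance of \Line{} of size $L$ and length $T$, one can construct in time $2^{O(\sqrt{\log T})}\poly(L)$ a money clearing instance of $\CM_{12}$, in which every buyer likes at most two goods, with the following property. From any rational equilibrium, a solution of the given instance can be computed in time polynomial in this bound and in the length of the equilibrium. The same holds for UEOPL with $n$-bit potentials, with $T=2^n$.
\end{theorem}

The reduction is unconditional, and it is polynomial when $T\le L^{O(\log L)}$. Batziou, Fearnley, Hollender and Savani \cite{BFHS} recently gave a reduction with the same overhead from UEOPL to the Tarski fixed point problem. They deduced superpolynomial and quasi-polynomial lower bounds from cryptographic assumptions and from a weak exponential time hypothesis for UEOPL. By Theorem \ref{thm:line}, these conditional bounds hold for money clearing markets too (Corollary \ref{cor}).

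The instances of \cite{BFHS}, which build on the query lower bound of \cite{CGLRY}, are monotone maps given by circuits. In such a map one coordinate can influence another without being influenced in return. A market contains no circuit, and its prices influence each other symmetrically. We keep from these works the plan of a recursion that splits the line into many pieces and multiplies the dimension by a constant at each level. Our main new step, in Section \ref{sec:conj}, carries out such a recursion inside a symmetric energy. It uses pairs of convex conjugates whose unwanted forces cancel exactly.

Equilibrium for linear \emph{chores} was recently shown to be CLS-complete by Liu, Ma, Tao, Yang and Zheng \cite{Liu} and by Kroer, Mehta and Nan \cite{KMN}. Both papers approximate squares by gadgets of logarithmic size; the gadget of \cite{KMN} is the network of Disser and Skutella \cite{DS}, which goes back to Zadeh \cite{Zadeh}. The ladder in Section \ref{sec:market} is a version of the same device, closest to the maximum-minimum gadget of \cite{Liu}. The chores reductions encode arbitrary quadratic programs. With goods we obtain only programs whose mixed second derivatives are non-positive, and the work lies in showing that these are hard. Section \ref{sec:qp} prepares for this by combining the gate encoding of Fearnley, Goldberg, Hollender and Savani \cite{FGHS}, Yarotsky's approximation of squaring \cite{Yar}, and Gremban's doubling of a symmetric matrix \cite{Gre}.

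\section{Models}\label{sec:models}

An instance of $\CM_{12}$ has a set $A$ of goods, one unit of each, and a set $B$ of buyers. Buyer $i$ has a budget $m_i>0$, a utility limit $d_i>0$, and utilities $u_{ij}\ge0$. The seller of good $j$ has an earning limit $c_j>0$. All numbers are rational and written in binary. Buyer $i$ \emph{likes} $j$ if $u_{ij}>0$, and every buyer likes some good. For prices $p\geq 0$ put $\alpha_i=\min\{p_j/u_{ij}:u_{ij}>0\}$. Prices $p$ and an allocation $x\ge0$ form an \emph{equilibrium} if:
\begin{itemize}
\item[(E1)] $x_{ij}>0$ only if $u_{ij}>0$ and $p_j=\alpha_iu_{ij}$;
\item[(E2)] $\sum_ju_{ij}x_{ij}=\min(d_i,m_i/\alpha_i)$ for every $i$, where $m_i/0=\infty$;
\item[(E3)] $\sum_ix_{ij}\le1$ and $p_j\sum_ix_{ij}=\min(p_j,c_j)$ for every $j$.
\end{itemize}
Thus buyer $i$ spends $\min(m_i,d_i\alpha_i)$. These are the thrifty and modest equilibria of \cite{GHM}. The market is \emph{money clearing} if, for every set of buyers, their total budget is at most the total earning limit of the goods they like. We use one result from the literature in our reductions: \emph{every money clearing market has an equilibrium} \cite{GHM}.

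An instance of \Line{} consists of an integer $T\geq2$, circuits $S$ and $V$, and a label $\ell_0$ with $V(0,\ell_0)=1$. Labels are integers in $[0,2^n)$. Given an index $i$ and a label $\ell$, the circuit $S$ outputs a label and $V$ accepts or rejects the pair $(i,\ell)$. A solution is one of the following:
\begin{itemize}
\item[(L1)] an accepted pair $(T,\ell)$;
\item[(L2)] an accepted pair $(i,\ell)$ with $i<T$ such that $(i+1,S(i,\ell))$ is rejected;
\item[(L3)] two accepted pairs $(i,\ell)$ and $(i,\ell')$ with $\ell\ne\ell'$.
\end{itemize}
This is a total version of Sink-of-Verifiable-Line \cite{BPR}.

An instance of UEOPL \cite{FGMS} has circuits $\mathsf S,\mathsf P$ on bit strings and a potential $\pi$ with values in $\{0,\dots,2^n-1\}$, where $\mathsf P(0)=0\neq \mathsf S(0)$ and $\pi(0)=0$. Its solutions include the following, and we need no others:
\begin{itemize}
\item[(U1)] a string $y$ with $\mathsf P(\mathsf S(y))\ne y$;
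\item[(U2)] a string $y\neq \mathsf S(y)$ with $\mathsf P(\mathsf S(y))=y$ and $\pi(\mathsf S(y))\le\pi(y)$;
\item[(U3)] distinct $y,y'$, neither fixed by $\mathsf S$, with $\pi(y)=\pi(y')$ or $\pi(y)<\pi(y')<\pi(\mathsf S(y))$.
\end{itemize}
We write $y_+=\max(y,0)$. Auxiliary notation is local to each section.

\section{Markets for quadratic programs}\label{sec:market}

\subsection{Ordered programs}

An \emph{ordered program} has a set $I$ of variables and the form
\[
\min\ Q(z)=\tfrac12z^\top Cz+b^\top z\quad\text{s.t.}\quad \forall v\in I,\ l_v\le z_v\le h_v,\qquad \forall (u,v)\in O,\ z_u\le z_v .
\]
The data are rational, $C$ is symmetric with non-positive off-diagonal entries, and some point satisfies all constraints strictly. The function $Q$ need not be convex.

A feasible $z$ is \emph{$\eps$-stationary} if there is a vector $e$ with $\|e\|_\infty\le\eps$ such that $(\nabla Q(z)-e)^\top(z'-z)\ge0$ for all feasible $z'$. We use the same term for any differentiable function on a box. There it says that the $v$-th partial derivative is at most $\eps$ unless $z_v$ is at its lower bound, and at least $-\eps$ unless $z_v$ is at its upper bound.

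\subsection{Links and ladders}

A \emph{link} $(u,v,w,\theta)$, with \emph{threshold} $\theta\in[\frac12,2]$, is a buyer with budget $w$ and utility limit $4$. She has utility $\theta$ for the \emph{tail} $u$, utility $1$ for the \emph{head} $v$, and likes nothing else. She cannot reach her limit. So in an equilibrium $p_u,p_v>0$ and she spends all her money. Her \emph{flow} $f\in[0,w]$ is what she spends on $v$, and we view it as flowing from $u$ to $v$. By (E1),
\begin{equation}\label{eq:link}
p_u>\theta p_v\ \Rightarrow\ f=w,\qquad\qquad p_u<\theta p_v\ \Rightarrow\ f=0 .
\end{equation}

Fix $\nu>0$. A \emph{ladder} of height $0$ from $u$ to $v$ is empty. A ladder of height $k+1$ from $u$ to $v$ consists of two new \emph{inner} goods $u',v'$ and
\begin{itemize}
\item four links with (tail, head) equal to $(u,u')$, $(v,u')$, $(v',u)$ and $(v',v)$, each with budget $2^{k+1}$ and threshold $1$;
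\item the \emph{middle} link $(u',v',2^k,\frac12)$;
\item a ladder of height $k$ from $u'$ to $v'$, modified to act as if the price of $u'$ were divided by $\rho=1+2^k\nu$. That is, its link with tail $u'$ gets threshold $\rho$ and its link with head $u'$ gets threshold $1/\rho$.
\end{itemize}

\begin{lemma}\label{lem:ladder}
Consider a ladder of height $k$ from $u$ to $v$, where $4^k\nu\le1$. Suppose prices are positive, flows obey \eqref{eq:link}, and inflow equals outflow at every inner good. Let $F$ be the net flow from $u$ to $v$, and let $y=\nu^{-1}\ln(p_u/p_v)$. Then $|F|\le2^k-1$. If $|y|\le2^k+e$ with $e\geq0$, then $|F-y|\le 1+e+2k$.
\end{lemma}

\begin{proof}
For height $0$ we have $F=0$ and the claim holds. Consider height $k+1$. Let $F''$ be the net flow through the smaller ladder, and let $F'$ be $F''$ plus the flow of the middle link. By induction $F'\le2^{k+1}-1$. The flows on $(u,u')$ and $(v,u')$ add up to $F'$, and so do those on $(v',u)$ and $(v',v)$. None of these four links is full, so
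\[
p_{u'}\ge\max(p_u,p_v)\quad\text{and}\quad p_{v'}\le\min(p_u,p_v).
\]
Hence the middle link is full and $F'=2^k+F''\ge1$. Each of the two pairs of links then carries positive flow, so both inequalities are equalities. By \eqref{eq:link}, $F=F'$ if $y>0$ and $F=-F'$ if $y<0$, and always $|F|\le F'$. In all cases $|F-y|\le\bigl|F'-|y|\bigr|$.

The smaller ladder sees $y''=|y|-\nu^{-1}\ln(1+2^k\nu)$, which is within $1$ of $|y|-2^k$. If $|y|\le2^{k+1}+e$, then $|y''|\le2^k+e+1$. By induction, $\bigl|F'-|y|\bigr|\le|F''-y''|+1\le1+e+2(k+1)$.
\end{proof}

\subsection{The market}\label{sec:themarket}

Fix an ordered program, a number $R\ge1$ that bounds all $|l_v|$ and $|h_v|$, and $0<\eps\le1$. Choose $a>0$ such that $g_{v0}:=a+\sum_uC_{uv}\ge0$ for all $v\in I$, and put $g_{uv}=-C_{uv}$ for distinct $u,v\in I$. With $z_0=0$ and $g_{0v}=g_{v0}$,
\begin{equation}\label{eq:lap}
(Cz)_v=\sum_{u\in (I\cup\{0\})\setminus\{v\}}g_{uv}(z_v-z_u)-az_v .
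\end{equation}
Let $k\geq1$ be least with $R(8k+5)2^{-k}\sum_{u,v} g_{uv}\le\eps/4$. Put $\nu=4^{-k}$ and $\eta=2^{-k}/(4R)$. The goods are $0$, the elements of $I$, and the inner goods of the ladders below.

\paragraph{Ladders.} For each unordered pair $\{u,v\}\subseteq I\cup\{0\}$ with $g_{uv}>0$, add a ladder of height $k$ between $u$ and $v$, with all its budgets multiplied by $g_{uv}\nu/\eta$. Let $W_0$ be the total budget of all ladders.

\paragraph{Constraint links.} Put $w=1+2W_0+\sum_{v\in I}(a/\eta+|b_v|+1)$. For each $v\in I$ add the \emph{ceiling} $(v,0,w,1+\eta h_v)$ and the \emph{floor} $(0,v,w,1/(1+\eta l_v))$. For each $(u,v)\in O$ add the link $(u,v,w,1)$.

\paragraph{Earning limits.} Let $t_j$ be the total budget of the links with tail $j$, and let $W$ be the total budget of all links. Put $c_j=t_j$ for inner goods and $c_v=t_v+a/\eta+b_v$ for $v\in I$. Put
\[
H=2^{|A|}\max_{j\ne0}c_j+\frac{2W}{\eta}+\frac{8aW}{\eta\eps},\qquad c_0=H+W+1 .
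\]

\paragraph{Other buyers.} One buyer likes only good $0$, with utility $1$, budget $H$ and limit $4$. For each $v\in I$, one buyer likes only $v$, with utility $1$, budget $2a/\eta$ and limit $a/(\eta H)$.

\medskip
The construction takes polynomial time. To see that the market is money clearing, assign each ceiling's budget to good $0$, every other link's budget to its tail, and every remaining budget to the one good its owner likes. No earning limit is exceeded. In fact each $v\in I$ receives $t_v-w+2a/\eta\le c_v-1$.

\begin{lemma}\label{lem:market}
In every equilibrium of this market, $H\le p_0\le H+W$, and the vector $z$ defined by $p_v=p_0(1+\eta z_v)$ is an $\eps$-stationary point of the program. This remains true if we add new goods that no old buyer likes, and new buyers of total budget at most $\eps/2$ who like only new goods and goods in $I$.
\end{lemma}

\begin{proof}
We consider only the old goods. Each is an end of a link, so its price is positive. The money spent on good $0$ lies in $[H,H+W]$. This is less than $c_0$, so it equals $p_0$.

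\emph{Every seller $j\neq0$ earns $c_j$.} Suppose $p_j<c_j$. Then $p_0>2^{|A|}p_j$, so the sorted list of prices has a jump by a factor larger than $2$ between $p_j$ and $p_0$. Let $U$ be the set of goods below the jump. By \eqref{eq:link}, every link with an end in $U$ spends all its money in $U$. This includes the floors of the goods in $U\cap I$. So the money spent in $U$ is at least $\sum_{j'\in U}t_{j'}+w|U\cap I|\ge\sum_{j'\in U}c_{j'}$. But the sellers in $U$ earn less than this, since $j\in U$.

It follows that inflow equals outflow at inner goods. For $v\in I$, let $s_v\in[0,2a/\eta]$ be the spending of the old buyer who likes only $v$, and let $\xi_v\in[0,\eps/2]$ be the money that new buyers spend on $v$. Let $\lambda_v$ and $\mu_v$ be the net outflows from $v$ through ladders and through constraint links. Since $v$ earns $c_v$,
\begin{equation}\label{eq:bal}
\lambda_v+\mu_v=s_v+\xi_v-a/\eta-b_v .
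\end{equation}

\emph{The vector $z$ is feasible.} A strictly feasible point gives prices with $p_u<\theta p_v$ on all constraint links. So the thresholds on a directed cycle of constraint links have product larger than $1$. A link with positive flow has $p_u\ge\theta p_v$. Hence the flow on the constraint links is acyclic, and it decomposes into paths of total weight at most $\sum_{v\in I}|\mu_v|$. By \eqref{eq:bal} this sum is less than $w$, so no constraint link is full. By \eqref{eq:link}, $z$ is feasible, and only tight constraints carry flow.

\emph{The vector $z$ is $\eps$-stationary.} Since $|z_v|\le R$ and $\eta R\le\frac14$, we have $|\ln(1+\eta z_v)-\eta z_v|\le\eta^2R^2$ and $|\ln(p_u/p_v)|\le4\eta R=2^k\nu$. By Lemma \ref{lem:ladder}, the net flow from $v$ to $u$ in their ladder differs from $g_{uv}(z_v-z_u)$ by at most
\[
g_{uv}\bigl((2k+1)\nu/\eta+2\eta R^2\bigr)\le g_{uv}R(8k+5)2^{-k}.
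\]
By \eqref{eq:lap}, $\lambda_v$ is within $\eps/4$ of $(Cz)_v+az_v$. Next, $(p_0/H)(1+\eta z_v)<2$, so
\[
s_v=\frac a\eta\cdot\frac{p_0}{H}\,(1+\eta z_v),
\]
which is within $\eps/4$ of $a/\eta+az_v$. Substituting in \eqref{eq:bal} gives $|(Cz+b)_v+\mu_v|\le\eps$. These are the KKT conditions up to an error of $\eps$, with the flows of the constraint links as multipliers.
\end{proof}

\section{Quadratic programs for functions of one variable}\label{sec:qp}

We next show that an ordered program can imitate a function of one variable that is given by a circuit. We use the smooth step and the quadratic B-spline,
\[
\st(x)=2x_+^2-4(x-\tfrac12)_+^2+2(x-1)_+^2,\qquad
\beta(x)=\frac12\sum_{i=0}^3(-1)^i\binom3i\bigl(x+\tfrac32-i\bigr)_+^2 .
\]
The function $\st$ increases from $0$ to $1$ on $[0,1]$ and is constant on either side. Also $\st(x)+\st(1-x)=1$, $|\st'|\le2$, and $\st'$ is $4$-Lipschitz. The function $\beta$ vanishes outside $(-\frac32,\frac32)$.

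A \emph{table} is a function $f:\{0,\dots,2^b-1\}\to\mathbb Z$ given by a Boolean circuit, and extended by zero to all integers. Its \emph{spline} is $\hat f(x)=\sum_kf(k)\beta(x-k)$. The derivative $\hat f'$ is the piecewise linear interpolation of the values
\begin{equation}\label{eq:spline}
\hat f'(k+\tfrac12)=f(k+1)-f(k).
\end{equation}

\begin{lemma}\label{lem:gadget}
Given a table $f$ and $\eps>0$, one can compute in polynomial time a number $\delta\in(0,\eps]$, a quadratic polynomial $Q(x,\omega)$ with non-positive mixed second derivatives, and strictly feasible bounds and order constraints on the vector $\omega$, such that the following holds. If $x\in[0,2^b]$ and $\omega$ is $\delta$-stationary for $Q(x,\cdot)$, then $|\partial_xQ(x,\omega)-\hat f'(x)|\le\eps$.
\end{lemma}

The proof passes through two kinds of circuits. Each has an input $x$, gates $y_1,\dots,y_G$, and an output $L_{G+1}$, where $L_g$ is a rational affine function of $x,y_1,\dots,y_{g-1}$. In a \emph{square circuit} $y_g=(L_g)_+^2$. In a \emph{ReLU circuit} $y_g=(L_g)_+$.

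\subsection{Square circuits}

\begin{lemma}\label{lem:square}
Given a table $f$, one can compute in polynomial time a square circuit whose output is $\hat f(x)$, and a number $R\geq 2$ such that $|L_g|\le R-1$ for all $g$ and all $x\in[0,2^b]$.
\end{lemma}

\begin{proof}
Square circuits compute $\st$, $\beta$, squares, and hence products. Split the sum that defines $\hat f$ according to $k$ modulo $4$ and shift $x$. It then suffices to compute $F(x)=\sum_{k=0}^{2^b-1}f(k)\beta(x-4k-2)$ for an arbitrary table $f$. Put $x_b=x$, and for $i=b-1,\dots,0$ put
\[
\Delta_i=x_{i+1}-4\cdot2^i,\qquad e_i=\st(2\Delta_i+\tfrac12),\qquad x_i=x_{i+1}-4\cdot2^ie_i .
\]
Run the Boolean circuit for $f$ on the $e_i$, using $\st(2-e-e')$ for NAND. Let $c$ be the affine combination of its outputs that represents the value of $f$. The square circuit outputs
\[
c\cdot\beta(x_0-2)\cdot\prod_i\st(16\Delta_i^2-1).
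\]
Suppose $x\in[4k+\frac12,4k+\frac72]$ for some $0\le k<2^b$. Then all $|\Delta_i|\ge\frac12$, the $e_i$ are the bits of $k$, and the output is $F(x)$. For any other $x$ we have $F(x)=0$. If some $|\Delta_i|\le\frac14$, the product vanishes. Otherwise all $e_i\in\{0,1\}$, so $x_0=x-4k$ for some $0\le k<2^b$, and $\beta(x_0-2)=0$. Finally, $\st$ takes values in $[0,1]$, so all intermediate values are at most $2^{\poly}$ on the range in question.
\end{proof}

\subsection{ReLU circuits}

A \emph{$\zeta$-run} of a ReLU circuit at $x$ is a choice of numbers $y_g$, $\dot y_g$ and $\theta_g\in[0,1]$ such that
\[
|y_g-(L_g)_+|\le\zeta,\qquad \dot y_g=\theta_g\dot L_g,\qquad
\theta_g=1\text{ if }L_g>\zeta,\qquad\theta_g=0\text{ if }L_g<-\zeta .
\]
Here $L_g$ is evaluated at the chosen $y$, and $\dot L_g$ is its linear part evaluated at $\dot x=1$ and $\dot y$. The \emph{slope} of the run is $\dot L_{G+1}$.

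\begin{lemma}\label{lem:relu}
Given a table $f$ and $\eps>0$, one can compute in polynomial time a ReLU circuit and $\zeta>0$ such that every $\zeta$-run at any $x\in[0,2^b]$ has slope within $\eps$ of $\hat f'(x)$.
\end{lemma}

\begin{proof}
Take the circuit of Lemma \ref{lem:square}. Put $\zeta=2^{-k}$ and $r_i=R2^{-i}$, with $k$ chosen below. Replace a gate with argument $u$ by
\[
t_0=u_+,\qquad \Delta_i=t_{i-1}-r_i,\qquad t_i=(\Delta_i)_++(-\Delta_i)_+\quad(1\le i\le k),
\]
with result $y=\sum_{i=1}^k(2r_it_{i-1}-r_i^2)$.

Consider a $\zeta$-run in which $|u|\le R$. We have $\bigl|t_i-|\Delta_i|\bigr|\le2\zeta$, so by induction $t_i$ is within $(2i+1)\zeta$ of $[0,r_i]$. Also $\dot t_i$ is $\dot t_{i-1}$ times a factor in $[-1,1]$, and this factor is the sign of $\Delta_i$ if $|\Delta_i|>\zeta$. Therefore
\[
|\dot t_i|\le|\dot u|,\qquad|t_i\dot t_i-\Delta_i\dot t_{i-1}|\le4\zeta|\dot u|,\qquad|t_0\dot t_0-u_+\dot u|\le3\zeta|\dot u| .
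\]
Since $2r_it_{i-1}-r_i^2=t_{i-1}^2-\Delta_i^2$, we have the identities
\[
y=t_0^2-t_k^2+\sum_{i=1}^k(t_i^2-\Delta_i^2),\qquad
\tfrac12\dot y=t_0\dot t_0-t_k\dot t_k+\sum_{i=1}^k(t_i\dot t_i-\Delta_i\dot t_{i-1}).
\]
Thus $|y-u_+^2|\le\gamma$ and $|\dot y-2u_+\dot u|\le\gamma|\dot u|$, where $\gamma=O(kR^22^{-k})$.

Now compare the whole run with the exact values and derivatives in the square circuit, which has $G$ gates. Let $C\geq1$ bound the sum of the absolute coefficients of each of its affine functions. All exact derivatives are at most $K=(2RC)^{G+1}$ in absolute value. Suppose the errors in all earlier values and derivatives are at most $e\le1/C$. Then the next argument has $|u|\le R$, and the errors at the next gate are at most $(K+1)\gamma+2(R+K)Ce$. By induction, all errors are at most $2^{\poly}\gamma$, provided this quantity is at most $1/C$. The polynomial does not depend on $k$, so a polynomially large $k$ suffices.
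\end{proof}

\subsection{From circuits to programs}

\begin{proof}[Proof of Lemma \ref{lem:gadget}]
Take the ReLU circuit and the number $\zeta$ of Lemma \ref{lem:relu} for accuracy $\eps/2$. Let $c_{hg}$ be the coefficient of $y_g$ in $L_h$, and $c_{h0}$ that of $x$. Let $C\ge1$ bound their absolute values. Choose an integer $K\ge\max(4G^2C^2,(1+C)^{G+1}/\zeta)$ and put $M_g=K^{2(G+1-g)}$. Following \cite{FGHS}, consider
\[
Q_1(x,w)=L_{G+1}+\sum_{g=1}^G\frac{M_g}2\Bigl(y_g^2+z_g^2-2(y_g-z_g)L_g+L_g^2\Bigr),\qquad w=(y,z)\ge0 .
\]

\emph{Convexity in $w$.} Let $H$ be the Hessian of $Q_1$ in $w$. Let $\bar H$ have the same diagonal as $H$, and off-diagonal entries $-|H_{ij}|$. The two diagonal entries of gate $g$ are at least $M_g$, and the entry between $y_g$ and $z_g$ is zero. An entry between gates $g<h$ has absolute value at most $GC^2M_h\le GC^2\sqrt{M_gM_h}/K$. Divide the rows and columns of gate $g$ by $\sqrt{M_g}$. The diagonal is then at least $1$, and the absolute off-diagonal row sums are at most $\frac12$. Hence all eigenvalues of $H$ and $\bar H$ are at least $\min_gM_g/2\ge1$.

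\emph{The minimizer is a run.} Fix $x$ and let $w\geq 0$ minimize $Q_1$. Put $\lambda_g=M_g(L_g-y_g+z_g)$, $\lambda_{G+1}=1$ and $\pi_g=\sum_{h>g}c_{hg}\lambda_h$. The KKT conditions say that $z_g=(-L_g)_+$ and $y_g=(L_g-\pi_g/M_g)_+$. So
\[
\lambda_g=M_g\bigl((L_g)_+-(L_g-\pi_g/M_g)_+\bigr)=\theta_g\pi_g\quad\text{for some }\theta_g\in[0,1].
\]
Backward induction gives $|\pi_g|\le(1+C)^{G+1}\le\zeta M_g$. So we may take $\theta_g=1$ when $L_g>\zeta$ and $\theta_g=0$ when $L_g<-\zeta$, and then $y$ and $\theta$ define a $\zeta$-run. Its slope equals $\partial_xQ_1=\sum_hc_{h0}\lambda_h$. Indeed, both are the sum, over all paths from input to output, of the product of the coefficients and the $\theta_g$ on the path. Hence $|\partial_xQ_1-\hat f'(x)|\le\eps/2$.

\emph{Correcting the signs.} Let $s=\partial_x\nabla_wQ_1$, a constant vector, and put $\bar s_i=-|s_i|$. With new unconstrained variables $\bar w$, put
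\[
Q_2(x,\bar w)=\tfrac12(\bar w+x\bar H^{-1}\bar s)^\top\bar H(\bar w+x\bar H^{-1}\bar s).
\]
At its minimizer in $\bar w$ we have $\partial_xQ_2=0$. Substitute $w=\omega'-\omega''$ and $\bar w=\omega'+\omega''$. Let $Q=Q_1+Q_2$, as a function of $x$ and $\omega=(\omega',\omega'')$. The constraint $w\ge0$ becomes $\omega''\le\omega'$. The Hessian in $\omega$ is
\[
\begin{pmatrix}\bar H+H&\bar H-H\\ \bar H-H&\bar H+H\end{pmatrix},
\]
and the mixed derivatives with $x$ are $\bar s+s$ and $\bar s-s$. So all mixed second derivatives are non-positive. At the minimizer $\omega^*(x)$ we still have $|\partial_xQ-\hat f'(x)|\le\eps/2$.

The Hessian in $\omega$ has all eigenvalues at least $1$, and $0$ is feasible. So $\|\omega^*(x)\|_2\le\|\nabla_\omega Q(x,0)\|_2$. We can therefore impose bounds of size $2^{\poly}$ on $\omega$ that keep strict feasibility and admit $\omega^*(x)$ for all $x\in[0,2^b]$. By strong convexity, a $\delta$-stationary $\omega$ is within distance $\sqrt{4G}\,\delta$ of $\omega^*(x)$. Since $\partial_xQ$ is affine, some $\delta=2^{-\poly}$ changes it by at most $\eps/2$.
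\end{proof}

\section{Existence and Rationality}\label{sec:exist}

\begin{lemma}\label{lem:rational}
If an instance of $\CM_{12}$ has an equilibrium, it has a rational one of polynomial length.
\end{lemma}

\begin{proof}
We argue as \cite{DJMVY} do for $\CM_1$ and $\CM_2$. Fix an equilibrium. The buyers who like a good of price zero buy only such goods, and nobody else buys them. The conditions on this part of the allocation are linear in $x$. For the remaining buyers and goods, fix the pairs with $p_j=\alpha_iu_{ij}$, and fix which term attains each of $\min(m_i,d_i\alpha_i)$ and $\min(p_j,c_j)$. The equilibrium conditions become a linear system in $p$, $\alpha$ and the spendings $p_jx_{ij}$, together with $p>0$. Both systems are feasible, so they have solutions of polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Membership in NP follows from Lemma \ref{lem:rational}. For hardness, let $\mathcal C$ be a Boolean circuit on $b\ge2$ bits, viewed as a function on the integers that vanishes outside $[0,2^b)$. Let $f(k)=-k+2\,\mathcal C(k-2)$ for $0\le k<2^{b+2}$. Apply Lemma \ref{lem:gadget} with accuracy $\frac14$, and add the bounds $1\le x\le2^b+4$. This gives an ordered program. Build its market with $\eps=\delta$, and let $o$ be the good of the variable $x$.

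Put $\bar p=(H+W)(1+\eta(2^b+1))$ and $\kappa=\eps/8$. Add a good $o'$ with earning limit $\kappa$ and the link $(o,o',2\kappa,1)$, changing no other earning limit. Also add a buyer who likes only $o'$, with utility $1$, budget $2\kappa$ and limit $\kappa/\bar p$. We claim that the resulting market has an equilibrium if and only if $\mathcal C$ is satisfiable.

Suppose there is an equilibrium. At most $\kappa$ is spent on $o'$. The last buyer spends $\min(2\kappa,\kappa p_{o'}/\bar p)$, so $p_{o'}\le\bar p$. The new link is not full, so $p_o\le p_{o'}\le\bar p$. Lemma \ref{lem:market} gives a $\delta$-stationary point, and $W/H\le\eta/2$ implies $x\le2^b+2$. Thus $x$ is not at its upper bound, and $\hat f'(x)\ge-\frac12$. If $\mathcal C$ were unsatisfiable, \eqref{eq:spline} would give $\hat f'(x)=-1$.

Conversely, let $k$ be the least satisfying assignment and put $h=k+\frac32$, so that $\hat f'(h)=1$. Take the market of Section \ref{sec:themarket} with the upper bound on $x$ lowered to $h$ and the same $R$. Only the threshold of the ceiling of $o$ changes. Add a buyer who likes only $o$, with utility $1$, budget $2\kappa$ and limit $4$. This market is money clearing, because the assignment of budgets left a slack of $1$ at $o$. So it has an equilibrium.

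By Lemma \ref{lem:market}, this equilibrium gives a $\delta$-stationary point of the program with $1\le x\le h$. Since $\hat f'(h)=1$, we have $x<h$. So the ceiling of $o$ spends all her money on $o$, and this stays optimal when we restore her threshold. Moreover $p_o\le\bar p$. Now put $p_{o'}=\bar p$. Let the new link spend all her money on $o$, in place of the added buyer, and let the last buyer spend $\kappa$ on $o'$. This is an equilibrium of the market we constructed.
\end{proof}

\section{Conjugates and verifiable lines}\label{sec:conj}

In this section $\ell_0,\ell_1,\dots$ is a sequence of labels in $[0,2^n)$. We know $\ell_0$, and we have two oracles: $V(i,\ell)$ tests whether $\ell=\ell_i$, and $S(i,\ell_i)=\ell_{i+1}$. Fix integers $q\ge2$ and $D\ge1$. We construct a function of $O(4^D)$ variables that is easy to evaluate and whose stationary points reveal $\ell_{q^D}$.

The idea is as follows. Let $G$ be convex with increasing derivative $\sigma$, and let $G^*(s)=\sup_t(st-G(t))$ be its conjugate. Then $G(t)+G^*(s)-st$ is non-negative and vanishes exactly when $s=\sigma(t)$. A large multiple of this term ties a new variable $s$ to $t$. We design $\sigma$ so that the digits of $\sigma(t)$ are $q$ evenly spaced labels of the sequence. A function of $t$ that needs the last of these labels is then an easy function of $s$. Evaluating $G^*$ needs just one label beyond those already spelled out by $s$. The function $G$ itself is hard to evaluate, but its hard part cancels against a second copy with negated digits.

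\subsection{Staircases}

Put $\varrho=1/(8(q+1))$, $H=5\cdot2^n/\varrho$ and $K=8H$. For $-1\le j\le q$ let $r_j=1-(j+1)\varrho$ and $W_j=[-r_j,r_j]$. Thus $W_{-1}=[-1,1]$ and $W_q=[-\frac78,\frac78]$. For $0\le j\le q$ define two continuous functions on $[-1,1]$.
\begin{itemize}
\item $o_j$ is odd, equals $0$ on $W_j$ and $1$ on $[r_{j-1},1]$, and is linear on $[r_j,r_{j-1}]$.
\item $e_j$ is even, equals $1$ on $W_j$ and $0$ outside $W_{j-1}$. It equals $-2r_j/\varrho-\frac12$ at the midpoint of $[r_j,r_{j-1}]$, and is linear on each half of that interval.
\end{itemize}
Then $\int e_j=0$ and $|e_j'|\le5/\varrho^2$. For integers $a=(a_1,\dots,a_q)$ with $|a_j|<2^n$, and with $a_0=0$, put
\[
\sigma_a(\tau)=\tau+\sum_{j=0}^qK^{q+1-j}\bigl(Ho_j(\tau)+a_je_j(\tau)\bigr),\qquad Z=1+H\sum_{j=0}^qK^{q+1-j}.
\]

\begin{lemma}\label{lem:stair}
\begin{enumerate}
\item[(a)] $\sigma_a$ is piecewise linear with slopes in $[1,K^{q+3}]$, and $\sigma_a(\pm1)=\pm Z$. On $W_q$ it is a translation by an integer. Also $\sigma_a+\sigma_{-a}=2\sigma_0$.
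\item[(b)] If $\tau\in W_j$ and $j\geq0$, then $\bigl|\sigma_a(\tau)-\sum_{i\le j}a_iK^{q+1-i}\bigr|\le K^{q+1-j}/4$.
\item[(c)] If $\tau\notin W_j$, then $\sigma_a(\tau)$ and $\int_{-1}^\tau\sigma_a$ do not depend on $a_{j+1},\dots,a_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Ho_j+a_je_j$ is constant except on $W_{j-1}\setminus W_j$, where its slope lies in $[0,2H/\varrho]$. So it rises from $-H$ to $H$, and it equals $a_j$ on $W_j$. This gives (a). It also bounds the left side of (b) by $1+H(K+\dots+K^{q-j})\le2HK^{q-j}$. For (c), each $e_i$ with $i>j$ vanishes outside $W_j$ and has integral zero.
\end{proof}

\subsection{A tree of functions}

Put
\[
P_D=K^{q+3},\qquad P_{h-1}=P_h^8,\qquad M_h=P_h^4,\qquad R_D=2^n,\qquad R_{h-1}=Z(R_h+3).
\]
These numbers do not depend on the labels, and they have $2^{O(D)}\poly(q,n)$ bits. Let $\chi(\tau)=\st(\frac32-2|\tau|)$. It vanishes outside $[-\frac34,\frac34]$, and its integer translates sum to $1$.

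Take a complete $4$-ary tree with the root at height $D$ and the leaves at height $0$. We give each node $v$, of height $h$, a function $\Phi_v:\R\to\R$ and two procedures with access to $V$:
\begin{itemize}
\item \emph{Locate} takes an integer $k$. It returns an index $i_k\le q^D-q^h$ and the label $\ell_{i_k}$.
\item \emph{Evaluate} takes $k$, a rational $t\in[k-1,k+1]$, and the \emph{hint} $\ell_{i_k+q^h}$. It returns $\Phi_v(t)$.
\end{itemize}
At the root, $\Phi_v(t)=\frac12(t-\ell_{q^D})^2$ and $i_k=0$ for all $k$.

Let $v$ have height $h\ge1$. For each $k$ define $a^{(k)}$ by $a^{(k)}_j=\ell_{i_k+jq^{h-1}}$ for $1\le j\le q$. The last of these labels is the hint. The four children of $v$ correspond to a parity $r\in\{0,1\}$ and a sign $\pm$. For the child $v'=(r,\pm)$ define
\begin{gather*}
\sigma_{v'}(k+\tau)=kZ+\sigma_{\pm a^{(k)}}(\tau)\quad\text{for }k\equiv r\!\!\pmod 2,\ |\tau|\le1,\\
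G_{v'}(t)=\int_{r-1}^t\sigma_{v'},\qquad \Psi_{v'}(t)=\tfrac12\Phi_v(t)\sum_{k\equiv r}\chi(t-k),\\
\Phi_{v'}=M_hG_{v'}^*+\Psi_{v'}\circ\sigma_{v'}^{-1}.
\end{gather*}
The map $\sigma_{v'}$ is an increasing bijection of $\R$. It sends $[k-1,k+1]$ onto $[(k-1)Z,(k+1)Z]$ for $k\equiv r$, so
\begin{equation}\label{eq:inv}
|\sigma_{v'}^{-1}(s)-s/Z|\le2 .
\end{equation}
We have $G_{v'}^*(s)=st-G_{v'}(t)$ at $t=\sigma_{v'}^{-1}(s)$, and $(G_{v'}^*)'=\sigma_{v'}^{-1}$. Summing over the children gives $\sum_{v'}\Psi_{v'}=\Phi_v$.

\begin{lemma}\label{lem:proc}
The child $v'$ has procedures Locate and Evaluate. Its Locate makes one call to the parent's Locate and at most $q^2$ further calls to $V$. Its Evaluate makes one call to its own Locate and at most one to the parent's Evaluate.
\end{lemma}

\begin{proof}
Write $\sigma,G,\Psi$ for the functions of $v'=(r,\pm)$. Given an integer $k'$, find $k\equiv r$ with $(k-1)Z\le k'<(k+1)Z$. Call the parent's Locate on $k$, and write $a=a^{(k)}$. For $1\le j\le q-1$, round $\pm(k'-kZ)/K^{q+1-j}$ to the nearest integer. Say that $j$ \emph{passes} if the result is $\sum_{i\le j}a_iK^{j-i}$. We test this by expanding the result in base $K$ and submitting its $j$ digits to $V$. Let $j$ be the largest index that passes, or $0$ if none does. Locate returns the index $i_k+jq^{h-1}$ and its label, which we now know.

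The hint for the child is $a_{j+1}$, so Evaluate knows $a_1,\dots,a_{j+1}$. Let $|s-k'|\le1$ and $t=\sigma^{-1}(s)$. We make two observations, both from Lemma \ref{lem:stair}(b).
\begin{itemize}
\item If $t\in k''+W_0$ with $k''\equiv r$, then $|k'-k''Z|\le K^{q+1}/4+1<Z$. So $k''=k$.
\item If $j+1<q$, then $t\notin k+W_{j+1}$. Otherwise the number rounded in test $j+1$ would be within $\frac14+\frac1K<\frac12$ of the correct integer, and $j+1$ would pass.
\end{itemize}
Define $\tilde\sigma$ and $\tilde G$ like $\sigma$ and $G$, but with all digits other than $a_1,\dots,a_{j+1}$ set to zero, including those of all $k''\ne k$. By the observations and Lemma \ref{lem:stair}(c), $\tilde\sigma(t)=s$ and $\tilde G(t)=G(t)$. So Evaluate can compute $t=\tilde\sigma^{-1}(s)$ and $G^*(s)=st-\tilde G(t)$. The observations also show that $\Psi(t)=0$ unless $j+1=q$ and $t\in k+W_q$. In that case Evaluate knows the parent's hint $a_q$, and it obtains $\Phi_v(t)$ from the parent's Evaluate.
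\end{proof}

The functions $\tilde\sigma^{-1}$ and $\tilde G$ have closed forms, since $\tilde\sigma$ integrates to $2k''Z$ over each interval $[k''-1,k''+1]$ with $k''\equiv r$. When the parent's Evaluate is called, $t$ differs from $s$ by an integer, so denominators do not grow along the recursion. One evaluation therefore takes time polynomial in $q$, $\log P_0$ and the length of the argument, and it makes $O(D^2q^2)$ calls to $V$.

\subsection{The energy}

For a leaf $v$ put $\phi_v=\Phi_v$. Its hint is $S(i_k,\ell_{i_k})$, so it can be evaluated with one call to $S$. For a node $v$ of height $h\ge1$ put $\phi_v=M_h\sum_{v'}G_{v'}$, summed over its children. Since $\sigma_a+\sigma_{-a}=2\sigma_0$, this function does not depend on the labels and has a closed form. Writing $h(v)$ for the height of $v$, define
\begin{equation}\label{eq:energy}
E(x)=\sum_v\phi_v(x_v)-\sum_v\ \sum_{v'\text{ child of }v}M_{h(v)}\,x_vx_{v'}\qquad\text{on the box }\ |x_v|\le R_{h(v)} .
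\end{equation}
For a continuously differentiable function $\Phi$, let $\|\Phi\|_X$ be the largest of $\sup|\Phi|$, $\sup|\Phi'|$ and the Lipschitz constant of $\Phi'$, all taken on $[-X,X]$.

\begin{lemma}\label{lem:norm}
Let $v$ have height $h$. Then $R_h+6\le P_h$, the function $\Phi_v$ is continuously differentiable, and $\|\Phi_v\|_{R_h+6}\le P_h$. If $h\geq1$, then $\|\Psi_{v'}\|_{R_h+6}\le13P_h$ and $(\Psi_{v'}\circ\sigma_{v'}^{-1})'=\Psi_{v'}'\circ\sigma_{v'}^{-1}$ for each child $v'$. Moreover $\phi_v'$ is $P_0$-Lipschitz on $[-R_h-6,R_h+6]$.
\end{lemma}

\begin{proof}
The first two bounds hold at the root. Assume them for $v$, let $v'$ be a child, and write $P=P_h$. We have $|\chi'|\le4$, and $\chi'$ is $16$-Lipschitz, so the product rule gives the bound on $\Psi_{v'}$. The formula for the derivative holds because $\sigma_{v'}$ is locally a translation near the support of $\Psi_{v'}$.

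Since $6\le Z\le P$, we have $R_{h-1}+6\le P^2$. If $|s|\le R_{h-1}+6$, then $t=\sigma_{v'}^{-1}(s)$ satisfies $|t|\le R_h+6\le P$ by \eqref{eq:inv}. Hence $|G^*_{v'}(s)|\le|st|+(P+1)P^2\le3P^3$. As $\sigma_{v'}^{-1}$ is $1$-Lipschitz, we get $\|\Phi_{v'}\|_{R_{h-1}+6}\le3P^7+13P\le P_{h-1}$.

The last claim is now known for leaves. For other nodes $\phi_v'$ is Lipschitz with constant $4M_hK^{q+3}\le P_0$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $x$ is a $(1/P_0)$-stationary point of $E$, then the root variable is within $\frac14$ of $\ell_{q^D}$.
\end{lemma}

\begin{proof}
For a node $v$ of height $h$ put $F_v=\phi_v'(x_v)-M_h\sum_{v'}x_{v'}$, where the sum is over the children. We show by induction on $h$ that
\begin{equation}\label{eq:force}
|F_v-\Phi_v'(x_v)|\le1/P_h .
\end{equation}
At a leaf the left side is zero. Let $h\ge1$, and write $P=P_h$, $M=M_h$ and $t=x_v$. Fix a child $v'$ with functions $\sigma$ and $\Psi$, and put $s=x_{v'}$ and $t'=\sigma^{-1}(s)$. By induction,
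\[
\partial E/\partial s=F_{v'}-Mt\quad\text{is within }P^{-8}\text{ of}\quad M(t'-t)+\Psi'(t').
\]
If $s=R_{h-1}$, then $t'\ge R_h+1\ge t+1$ by \eqref{eq:inv}. So $\partial E/\partial s\ge M-13P-1>1$, which contradicts stationarity. The lower bound is excluded in the same way. Hence $|\partial E/\partial s|\le1/P_0\le P^{-8}$, and
\[
M(t-t')=\Psi'(t')+e\quad\text{with}\quad|e|\le2P^{-8}.
\]
In particular $|t-t'|\le14P^{-3}\le\frac18$.

Write $\sigma(t)-s=\kappa(t-t')$ with $1\le\kappa\le P$. If $\Psi'(t')\ne0$, then $t'\in k+[-\frac34,\frac34]$ for some $k$ of the child's parity. Then $t$ and $t'$ both lie in $k+W_q$, and we can take $\kappa=1$. So in every case $M(\sigma(t)-s)=\Psi'(t')+\kappa e$. Therefore
\[
|M(\sigma(t)-s)-\Psi'(t)|\le13P\cdot14P^{-3}+2P^{-7}\le200P^{-2}.
\]
Sum over the four children. The terms $M(\sigma(t)-s)$ add up to $F_v$, and the terms $\Psi'(t)$ add up to $\Phi_v'(t)$. Since $P\ge800$, this proves \eqref{eq:force}.

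At the root, $\partial E/\partial x_v=F_v$ is within $1/P_D$ of $x_v-\ell_{q^D}$. The label lies in $[-R_D,R_D]$, so stationarity gives $|x_v-\ell_{q^D}|\le2/P_D<\frac14$.
\end{proof}

\section{Hardness of computing an equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Put $D=\lceil\sqrt{\log_2T}\rceil$ and $q=2^D$. Extend the line by putting $S(i,\ell)=\ell$ and $V(i,\ell)=V(T,\ell)$ for $i\ge T$. A solution for length $q^D$ gives a solution for length $T$, so we may assume $T=q^D$. Also add $O(D)$ bits to the labels, with $V$ rejecting the new labels. We can then assume that $2^n$ exceeds by at least two the number of oracle calls needed to evaluate every leaf function three times.

\emph{Construction.} The circuits $S$ and $V$ need not describe a single sequence. We run the procedures of Section \ref{sec:conj} with them anyway. The procedures remain well defined and keep their time bounds, because these only require the digits to lie in $[0,2^n)$.

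Put $\eps=1/(3P_0)$, and choose a power of two $\gamma$ of polynomial length with $3P_0\gamma\le\eps$. For a node $v$, with $R=R_{h(v)}$, let $f_v$ be the table
\[
f_v(k)=\bigl\lfloor\gamma^{-2}\phi_v(-R-1+k\gamma)\bigr\rfloor\qquad(0\le k\le(2R+2)/\gamma),
\]
padded with zeros. Here the value of $\phi_v$ is whatever the procedures compute. Put
\[
\tilde\phi_v(x)=\gamma^2\hat f_v\bigl((x+R+1)/\gamma\bigr).
\]
By \eqref{eq:spline}, for $|x|\le R$ the number $\tilde\phi_v'(x)$ is a convex combination of two consecutive quotients $\gamma(f_v(k+1)-f_v(k))$. It thus depends on three table entries. When the oracles do describe a sequence, Lemma \ref{lem:norm} and the mean value theorem give
\begin{equation}\label{eq:sample}
|\tilde\phi_v'(x)-\phi_v'(x)|\le3P_0\gamma\le\eps .
\end{equation}

Apply Lemma \ref{lem:gadget} to each $f_v$ with accuracy $\eps$, obtaining $Q_v$ and $\delta_v$. In \eqref{eq:energy}, replace $\phi_v(x_v)$ by $\gamma^2Q_v((x_v+R+1)/\gamma,\omega_v)$, and add the constraints on the $\omega_v$. The result is an ordered program. Build its market with tolerance $\gamma^2\min_v\delta_v$. The market is money clearing, each buyer likes at most two goods, and the total time is $2^{O(D)}\poly(L)$.

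\emph{Decoding.} Take any rational equilibrium, and read off $x$ and the $\omega_v$ as in Lemma \ref{lem:market}. The feasible region is a product, so each $\omega_v$ is $\delta_v$-stationary for its own polynomial. By Lemma \ref{lem:gadget}, $x$ is $2\eps$-stationary for the function $\tilde E$ obtained from \eqref{eq:energy} by replacing each $\phi_v$ with $\tilde\phi_v$.

For every leaf $v$, compute the three table entries that determine $\tilde\phi_v'(x_v)$. Record $(0,\ell_0)$, every pair that $V$ accepts during these computations, and every pair $(i+1,S(i,\ell))$ produced by a call to $S$. The circuit $S$ is only called on accepted pairs with $i<T$. So if $V$ rejects a recorded pair, we have a solution (L2). Otherwise, a recorded pair with index $T$ gives (L1), and two recorded pairs with one index and different labels give (L3).

Suppose none of this happens. Choose a label $\lambda$ that was never submitted to $V$. Complete the recorded pairs to a sequence by giving the label $\lambda$ to every other index, including $T$. The oracles of this sequence answer all the calls we made exactly as $S$ and $V$ did. So this sequence yields the same values $\tilde\phi_v'(x_v)$ at all nodes. By \eqref{eq:sample}, $x$ is $3\eps$-stationary for its energy $E$. By Lemma \ref{lem:energy}, the root variable is within $\frac14$ of $\lambda$. But there are at least two choices of $\lambda$, a contradiction. Hence the decoder always finds a solution.

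\emph{UEOPL.} A string $y\ne\mathsf S(y)$ with $\pi(\mathsf S(y))\le\pi(y)$ is a solution (U1) or (U2). So we may assume $\pi(\mathsf S(0))>0$. Put $T=2^n$ and $\ell_0=0$. Accept $(i,y)$ if $\pi(y)\le i<\pi(\mathsf S(y))$. Let $S(i,y)=y$ if $i+1<\pi(\mathsf S(y))$, and $S(i,y)=\mathsf S(y)$ otherwise.

No solution (L1) exists, and (L3) gives (U3). A solution (L2) gives strings $y$ and $y'=\mathsf S(y)\ne y$ with $\pi(\mathsf S(y'))\le\pi(y')$. If $\mathsf S(y')\ne y'$, then $y'$ is a solution as above. Otherwise $\mathsf P(y')$ differs from $y$ or from $y'$, and that string satisfies (U1).
\end{proof}

The \emph{weak exponential time hypothesis for UEOPL} \cite{BFHS} states that instances with $n$-bit potentials and size at most $n^c$, for some constant $c$, cannot be solved in time $2^{O(n^{1-\eps})}$ for any $\eps>0$.

\begin{corollary}\label{cor}
Consider algorithms that find an exact equilibrium of a money clearing instance of $\CM_{12}$ of bit length $N$.
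\begin{enumerate}
\item[(a)] A polynomial time algorithm would solve \Line{} in time $2^{O(\sqrt{\log T})}\poly(L)$, and UEOPL in time $2^{O(\sqrt n)}\poly(L)$.
\item[(b)] An algorithm with running time $N^{o(\log N)}$ would solve UEOPL instances of size $\poly(n)$ in time $2^{o(n)}$.
\item[(c)] Under the weak exponential time hypothesis for UEOPL, no algorithm has running time $N^{O((\log N)^{1-\eps})}$ with $0<\eps\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{thm:line}. In (b) and (c), the market has $\log N=O(\sqrt n)$. The resulting running times for UEOPL are $2^{o(n)}$ and $2^{O(n^{1-\eps/2})}$.
\end{proof}

Part (a) also applies to relaxed Sink-of-Verifiable-Line \cite{CHK}. There the verifier is promised to accept the true line, and one must find the end of the line or an accepted pair off the line. Solutions (L1) and (L2) give such an answer, and so does at least one of the two pairs in (L3). Batziou et al.\ \cite{BFHS} show that the running time in (a) is impossible for this problem under several cryptographic assumptions, such as learning with errors together with iterated squaring \cite{BCH}. They also show that repeated squaring and a strong Fiat--Shamir assumption \cite{EFKP} exclude the conclusion of (b). We refer to \cite{BFHS} for the parameters of these assumptions; our proofs do not use them.

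\section{Discussion}

Theorem \ref{thm:np} determines the complexity of existence in $\CM_{12}$. For money clearing markets we have proved conditional lower bounds, and not completeness for a standard class. The natural remaining question is whether the Tarski fixed point problem, which now has a quasi-polynomial time algorithm \cite{TQP}, reduces to these markets in polynomial time. We could not prove this. The cancellation in Section \ref{sec:conj} needs the two copies of a staircase to find the same labels, whereas a monotone map may have many fixed points.

Our markets use numbers with polynomially many bits. We do not know whether either theorem holds when all parameters are polynomially bounded integers.

\begin{thebibliography}{99}
\small
\bibitem{BFHS} E. Batziou, J. Fearnley, A. Hollender and R. Savani. No polynomial-time algorithm for Tarski fixed points unless cryptographic assumptions fail. arXiv:2611.27977, 2026.
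\bibitem{BGHM} X. Bei, J. Garg, M. Hoefer and K. Mehlhorn. Earning and utility limits in Fisher markets. \emph{ACM Trans. Econ. Comput.} 7, 2019.
\bibitem{BCH} N. Bitansky, A. R. Choudhuri, J. Holmgren, C. Kamath, A. Lombardi, O. Paneth and R. D. Rothblum. PPAD is as hard as LWE and iterated squaring. \emph{TCC}, 2022.
\bibitem{BPR} N. Bitansky, O. Paneth and A. Rosen. On the cryptographic hardness of finding a Nash equilibrium. \emph{FOCS}, 2015.
\bibitem{CGLRY} X. Chen, R. Gao, Y. Li, A. Rubinstein and M. Yannakakis. Tarski fixed points in quasi-FPT queries. arXiv:2610.07055, 2026.
\bibitem{CHK} A. R. Choudhuri, P. Hub\'a\v{c}ek, C. Kamath, K. Pietrzak, A. Rosen and G. N. Rothblum. Finding a Nash equilibrium is no easier than breaking Fiat--Shamir. \emph{STOC}, 2019.
\bibitem{Cole} R. Cole, N. R. Devanur, V. Gkatzelis, K. Jain, T. Mai, V. V. Vazirani and S. Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. \emph{EC}, 2017.
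\bibitem{DJMVY} N. R. Devanur, K. Jain, T. Mai, V. V. Vazirani and S. Yazdanbod. New convex programs for Fisher's market model and its generalizations. arXiv:1603.01257, 2016.
\bibitem{DS} Y. Disser and M. Skutella. The simplex algorithm is NP-mighty. \emph{ACM Trans. Algorithms} 15, 2018.
\bibitem{EG} E. Eisenberg and D. Gale. Consensus of subjective probabilities: the pari-mutuel method. \emph{Ann. Math. Statist.} 30, 1959.
\bibitem{EFKP} N. Ephraim, C. Freitag, I. Komargodski and R. Pass. Continuous verifiable delay functions. \emph{EUROCRYPT}, 2020.
\bibitem{FGHS} J. Fearnley, P. W. Goldberg, A. Hollender and R. Savani. The complexity of computing KKT solutions of quadratic programs. \emph{STOC}, 2024. arXiv:2311.13738.
\bibitem{FGMS} J. Fearnley, S. Gordon, R. Mehta and R. Savani. Unique end of potential line. \emph{J. Comput. System Sci.} 114, 2020.
\bibitem{GHM} J. Garg, M. Hoefer and K. Mehlhorn. Satiation in Fisher markets and approximation of Nash social welfare. \emph{Math. Oper. Res.} 49, 2024. arXiv:1707.04428.
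\bibitem{Gre} K. Gremban. \emph{Combinatorial Preconditioners for Sparse, Symmetric, Diagonally Dominant Linear Systems}. PhD thesis, Carnegie Mellon University, 1996.
\bibitem{KMN} C. Kroer, R. Mehta and T. Nan. The complexity of computing a competitive equilibrium in Fisher markets with chores. arXiv:2611.11556, 2026.
\bibitem{Liu} Q. Liu, S. Ma, Y. Tao, M. Yang and W. Zheng. Competitive equilibrium for linear chores is CLS-complete. arXiv:2611.06589, 2026.
\bibitem{Shm} V. I. Shmyrev. An algorithm for finding equilibrium in the linear exchange model with fixed budgets. \emph{J. Appl. Ind. Math.} 3, 2009.
\bibitem{TQP} Tarski fixed points in quasipolynomial time. arXiv:2612.38252, 2026.
\bibitem{Yar} D. Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks} 94, 2017.
\bibitem{Zadeh} N. Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. \emph{Math. Programming} 5, 1973.
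\end{thebibliography}

\end{document}
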